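\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\exend}{\hspace*{\fill}$\Diamond$}

\begin{document}

\title[Connection matrices of Forman's gradient vector fields]
{A short proof of the uniqueness of connection matrices
for Forman's gradient vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
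Connection matrices extend the Morse boundary operator to arbitrary Morse
decompositions, and in general they are not unique. Mrozek and Wanner proved
that a gradient combinatorial vector field on a regular Lefschetz complex has
only one, namely the boundary matrix of Forman's complex of flow-invariant
chains. We give a short, self-contained proof of this theorem. Uniqueness holds
because the dimensions of the critical cells leave no room for a filtered
homotopy, and existence follows from one telescoping identity for Forman's flow.
The argument also shows that the two chain equivalences attached to a Conley
complex always compose to the stabilized flow.
\end{abstract}

\maketitle

\section{Introduction}

In Morse theory, the critical points of a generic gradient flow generate a
chain complex whose boundary operator counts flow lines. Conley's
theory~\cite{Co} replaces critical points by the Morse sets of an arbitrary
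flow, and Franzosa~\cite{Fr} showed that the sum of their Conley indices still
carries a boundary operator, the connection matrix. In the algebraic treatments
of Robbin and Salamon~\cite{RoSa} and of Harker, Mischaikow, and
Spendlove~\cite{HMS}, it is the boundary operator of a reduced model of a poset
filtered chain complex. This model, the Conley complex, is in general
determined only up to a triangular change of basis. Reineck~\cite{Re} proved
that the ambiguity disappears for Morse--Smale flows without periodic orbits,
and Spendlove and Vandervorst~\cite{SV} gave an algebraic proof of this fact
over~$\mathbb Z_2$.

Forman~\cite{Fo} found a counterpart of Morse theory in which a vector field is
a matching of cells. Mrozek and Wanner~\cite{MW}, see also~\cite{MWbook},
defined connection matrices for such fields and for the more general
multivector fields, together with an algebraic notion of uniqueness. Their main
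theorem says that a gradient vector field has exactly one connection matrix,
which is given by Forman's Morse complex.

The proof in~\cite{MW} has several layers. It sets up a homotopy category of
filtered complexes and shows, by inverting triangular maps inductively, that
homotopy equivalences of reduced complexes are isomorphisms. It then analyzes
the coefficients of Forman's flow case by case, and proves by another induction
that the flow stabilizes. Finally, it turns the invariant chains into a second
Lefschetz complex and applies a uniqueness theorem for singleton partitions.
A shorter route can be assembled from other work. The homological perturbation
lemma produces the Morse complex~\cite{RS,Sk}, and it does so in a filtered
way~\cite{TYP}. The isomorphism theorem~\cite[Proposition~4.27]{HMS} compares
any two Conley complexes, and a dimension argument as
in~\cite[Theorem~7.5]{SV} shows that the comparison is diagonal. This route
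rests on two general theorems, and one still has to match its outcome with the
stabilized flow and with the homotopies allowed in~\cite{MW}.

The proof given here needs neither of these theorems, and it quotes no other
result. It consists of two observations.
\begin{itemize}
\item[(i)] On a Conley complex of a gradient field, every filtered homotopy is
zero. Hence the maps comparing two Conley complexes, which are inverse to each
other up to homotopy, are inverse to each other exactly. Nothing has to be
inverted.
\item[(ii)] Forman's flow $\Phi=\id+\partial\Gamma+\Gamma\partial$ commutes
with~$\Gamma$ and is nilpotent on the image of~$\Gamma$. Hence the difference
$\Phi^{j+1}-\Phi^j=\partial\Phi^j\Gamma+\Phi^j\Gamma\partial$ vanishes for
large~$j$. This gives the stabilization, the homotopy, and the basis of the
Morse complex together.
\end{itemize}

Several ingredients are not ours. The flow, its stabilization, and the
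description of its invariant chains are due to Forman~\cite[Sections~6--8]{Fo}.
The nilpotence in~(ii) is the condition that one checks before applying the
perturbation lemma~\cite{RS,Sk}, and Kozlov~\cite{Ko} gave a different
elementary construction of the Morse complex. The idea that filtered maps are
diagonal when critical cells of equal dimension are incomparable appears
in~\cite[Sections~6.2 and~8]{MW} and in~\cite{SV}. What we add is the short
argument obtained by applying the dimension count to the homotopies as well and
by telescoping the flow, together with the sharper conclusion of
Theorem~\ref{thm:maps}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim}
collects the definitions. Observation~(i) is carried out in
Section~\ref{sec:equiv}, and observation~(ii) in Section~\ref{sec:forman},
where the proofs are completed.

\section{Main results}
\label{sec:main}

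Throughout, coefficients are taken in a commutative ring~$R$ with $1\neq0$.
The terminology is explained in Section~\ref{sec:prelim}, and the flow~$\Phi$
is defined in~\eqref{eq:flow}. The first result is the main theorem
of~\cite{MW}, whose precise form is found there in Section~8.3.

\begin{thm}[Unique connection matrix]
\label{thm:main}
Let~$\cV$ be a gradient combinatorial vector field on a regular Lefschetz
complex~$X$, and let~$\cC$ be the set of its critical cells.
\begin{itemize}
\item[(i)] The set~$\cC$ is a Morse decomposition of~$\cV$.
\item[(ii)] The iterates of~$\Phi$ are eventually equal to a map~$\Phi^\infty$.
The chains $\bar x:=\Phi^\infty x$ for $x\in\cC$ form a basis of
$\Fix\Phi:=\{c\mid\Phi c=c\}$, and $\Fix\Phi$ is a Conley complex of~$\cC$.
\item[(iii)] The transfer morphism between any two Conley complexes of~$\cC$
is a graded chain isomorphism.
\end{itemize}
Thus~$\cC$ has exactly one connection matrix. Up to graded similarity, it is
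the matrix of~$\partial_{|\Fix\Phi}$ in the basis $(\bar x)_{x\in\cC}$.
\end{thm}

A Conley complex~$D$ comes with chain equivalences $\phi:C(X)\to D$ and
$\psi:D\to C(X)$. A few more lines show that these are determined as well.

\begin{thm}[Unique chain equivalences]
\label{thm:maps}
In the setting of Theorem~\ref{thm:main}, every Conley complex $(D,\phi,\psi)$
of~$\cC$ satisfies $\psi\phi=\Phi^\infty$, and~$\psi$ maps each summand~$D_x$
isomorphically onto~$R\bar x$.
\end{thm}

\begin{ex}[{\em A subdivided interval}]
Let~$X$ have the vertices $\bA,\bB,\bC$ and the edges $\bA\bB,\bB\bC$, with
$\partial\bA\bB=\bB-\bA$ and $\partial\bB\bC=\bC-\bB$. Match~$\bB$
with~$\bA\bB$, and let the other three cells be critical. Then $\Fix\Phi$ has
the basis $\bA$, $\bC$, $\bA\bB+\bB\bC$, and the last of these chains has the
boundary $\bC-\bA$. So the connection matrix has two nonzero entries. It
matters here that~$\bA$ and~$\bC$ are incomparable. If we added the relation
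$\bA<\bC$, then replacing~$\bC$ by $\bC-\bA$ would be a filtered change of
basis, and it would give a connection matrix with only one nonzero entry.
\exend
\end{ex}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lefschetz complexes and gradient vector fields}

A {\em Lefschetz complex} is a finite set~$X$ of {\em cells}, each with a
dimension in~$\mathbb N_0$, together with a boundary operator
$\partial x=\sum_y\kappa(x,y)y$ that makes the free module~$C(X)$ a chain
complex graded by dimension. It is {\em regular} if every nonzero
$\kappa(x,y)$ is invertible. We write $\langle c,x\rangle$ for the coefficient
of a cell~$x$ in a chain~$c$. If $\kappa(x,y)\neq0$, then~$y$ is a {\em facet}
of~$x$. The closure~$\cl A$ of $A\subset X$ consists of the cells of~$A$ and
their iterated facets.

A {\em combinatorial vector field}~$\cV$ is a partition of~$X$ into
{\em vectors}. A vector is either a singleton, called {\em critical}, or a pair
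$V=\{V^-,V^+\}$, called {\em regular}, whose {\em tail}~$V^-$ is a facet of its
{\em head}~$V^+$.\footnote{Formally, \cite{MW} admits every locally closed pair
of cells as a vector. If neither cell is a facet of the other, then the pair has
nonzero homology, and the gradient hypothesis of~\cite[Section~7.2]{MW}
excludes it.} We denote the vector containing~$z$ by~$[z]$. A critical vector
is identified with its only cell, and $\cC\subset\cV$ is the set of critical
vectors.

A {\em solution} is a sequence of cells~$\rho(t)$, indexed by an interval of
integers, such that $\rho(t+1)\in\Pi(\rho(t))$, where $\Pi(z):=\cl z\cup[z]$.
A finite solution is a {\em path}. A solution on~$\mathbb Z$ is {\em essential}
if it does not stay in one regular vector for all large positive times, nor for
all large negative times. The field is {\em gradient} if an essential solution
which takes each of its values at arbitrarily large positive and negative times
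must be constant.

From now on~$X$ is regular and~$\cV$ is gradient. We write $V\le W$ if a path
leads from a cell of~$W$ to a cell of~$V$. This is the transitive closure of
the relation $V\cap\cl W\neq\varnothing$. It is a partial order on~$\cV$, since
$V\le W\le V$ with $V\neq W$ would give a nonconstant periodic essential
solution.

A set $M\subset X$ is an {\em isolated invariant set} if each of its cells lies
on an essential solution in~$M$, and if there is a closed set $N\supset\Pi(M)$
such that every path in~$N$ with both ends in~$M$ stays in~$M$. A {\em Morse
decomposition} is a partially ordered family of disjoint nonempty isolated
invariant sets such that every essential solution either stays in one of them,
or lies in some~$M$ for all large negative times and in some $M'<M$ for all
large positive times.

\begin{prop}
\label{prop:morse}
The poset $(\cC,\le)$ is a Morse decomposition of~$\cV$.
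\end{prop}

\begin{proof}
Along any solution the vectors~$[\rho(t)]$ are nonincreasing. Hence a path from
a critical cell to itself is constant. As the constant solution at a critical
cell is essential, this cell is an isolated invariant set, with $N=X$. For an
essential solution, $[\rho(t)]$ is eventually constant in both time directions
because~$\cV$ is finite, and the two limit vectors are critical. Either they
coincide and~$\rho$ is constant, or the forward limit is strictly below the
backward limit.
\end{proof}

\subsection{Conley complexes and connection matrices}

Let~$P$ be~$\cV$ or~$\cC$. A {\em $P$-graded module} is a direct sum
$M=\bigoplus_{p\in P}M_p$ of $\mathbb Z$-graded modules. The word {\em degree}
always refers to the $\mathbb Z$-gradation. A homomorphism $f:M\to M'$ between
such modules has blocks $f_{pq}:M_q\to M'_p$. It is {\em filtered} if
$f_{pq}\neq0$ implies $p\le q$, and {\em graded} if $f_{pq}\neq0$ implies
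$p=q$. A composition of filtered maps is filtered, and since $x\le p\le x$
forces $p=x$, it satisfies
\begin{equation}
\label{eq:diag}
  (fg)_{xx}=f_{xx}\,g_{xx}\qquad\text{for } x\in\cC.
\end{equation}
The module~$C(X)$ is $\cV$-graded, with~$C(X)_V$ spanned by the cells of~$V$,
and~$\partial$ is filtered.

\begin{defn}
\label{def:conley}
A {\em Conley complex} of~$\cC$ is a triple $(D,\phi,\psi)$ as follows. The
module~$D$ is $\cC$-graded, and it is a chain complex whose boundary
operator~$d$ is filtered, with $d_{xx}=0$ for all $x\in\cC$. The maps
$\phi:C(X)\to D$ and $\psi:D\to C(X)$ are filtered chain maps, and
\begin{equation}
\label{eq:homotopies}
  \phi\psi=\id+dT+Td,\qquad \psi\phi=\id+\partial S+S\partial
\end{equation}
for homomorphisms~$T$ and~$S$ of degree~$+1$. Here~$T$ is filtered, while~$S$
only has to be filtered up to a relabeling of the regular vectors: there is an
order preserving partial self-map~$\gamma$ of~$\cV$, which fixes every element
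of~$\cC$, such that $S_{VW}\neq0$ implies $V\le V'$ and $\gamma(V')\le W$ for
some $V'\in\dom\gamma$. The block matrix of~$d$ is a {\em connection matrix}
of~$\cC$.
\end{defn}

This is the definition of~\cite[Sections~5.2 and~7.3]{MW}, written out for the
Morse decomposition~$\cC$. In that paper every morphism carries a partial map
between the index posets, in the way that~$S$ carries~$\gamma$. The index maps
of~$\phi$ and~$\psi$ are inverse order isomorphisms between~$\cC$ and the poset
of~$D$, and they are used to identify the two. After this identification the
conditions on~$\phi$, $\psi$, and~$T$ say that these maps are filtered.

Every filtered~$S$ is admissible, with $\gamma=\id$. About a general~$S$ we
need just one fact:
\begin{equation}
\label{eq:fS}
  \text{if $f$ is a filtered map from $C(X)$ to a $\cC$-graded module,
  then so is $fS$.}
\end{equation}
Indeed, $f_{xV}S_{VW}\neq0$ gives $x\le V\le V'$, and so
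$x=\gamma(x)\le\gamma(V')\le W$.

The {\em transfer morphism} from a Conley complex $(D,\phi,\psi)$ to another
one $(D',\phi',\psi')$ is $\phi'\psi:D\to D'$. Following~\cite[Section~5.5]{MW},
the connection matrix is {\em unique} if every transfer morphism is filtered
chain homotopic to a graded chain map. Connection matrices that are conjugate
by a graded isomorphism are {\em graded similar}.

\section{Equivalence of Conley complexes}
\label{sec:equiv}

Let~$h(V)$ be the mean dimension of the cells of a vector~$V$. Thus
$h(x)=\dim x$ for $x\in\cC$, and $|h([z])-\dim z|\le\frac12$ for every
cell~$z$.

\begin{lem}
\label{lem:height}
If $V<W$, then $h(V)\le h(W)$, and the inequality is strict if~$V$ or~$W$ is
critical. In particular, $x<y$ in~$\cC$ implies $\dim x<\dim y$.
\end{lem}

\begin{proof}
By transitivity we may assume that some cell $z\in V$ lies in~$\cl W$. If~$w$
is the top-dimensional cell of~$W$, then $z\in\cl w\setminus\{w\}$, and hence
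\[
  h(V)\;\le\;\dim z+\tfrac12\;\le\;\dim w-\tfrac12\;\le\;h(W).
\]
The first inequality is strict if~$V$ is critical, and the last one is strict
if~$W$ is critical.
\end{proof}

\begin{prop}
\label{prop:unique}
Let $(D,\phi,\psi)$ and $(D',\phi',\psi')$ be Conley complexes of~$\cC$. Then
each~$D_x$ is concentrated in degree~$\dim x$, and the transfer morphisms
$\phi'\psi$ and $\phi\psi'$ are mutually inverse graded chain maps.
\end{prop}

\begin{proof}
Since $d_{xx}=0$, equations~\eqref{eq:diag} and~\eqref{eq:homotopies} give
$\phi_{xx}\psi_{xx}=\id$. So~$\psi_{xx}$ embeds~$D_x$ in $C(X)_x=Rx$,
and~$D_x$ is concentrated in degree~$\dim x$. The same holds for~$D'_x$.

Now let~$f$ be a filtered map of degree $k\ge0$ between two Conley complexes.
If $f_{xy}\neq0$, then $x\le y$ and $\dim x=\dim y+k$, and
Lemma~\ref{lem:height} forces $x=y$ and $k=0$. Thus filtered maps of degree~$0$
are graded, and filtered maps of degree~$+1$ are zero.

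In particular, both transfer morphisms are graded. If~$S'$ is the homotopy
on~$C(X)$ that belongs to~$D'$, then
\[
  (\phi\psi')(\phi'\psi)=\phi(\id+\partial S'+S'\partial)\psi=\id+dU+Ud,
  \qquad U:=T+\phi S'\psi.
\]
The map $U:D\to D$ has degree~$+1$ and is filtered by~\eqref{eq:fS}, so $U=0$.
Exchanging~$D$ and~$D'$ completes the proof.
\end{proof}

\section{Connection matrices and Forman's flow}
\label{sec:forman}

\subsection{Stabilization of the flow}

Define $\Gamma:C(X)\to C(X)$ by $\Gamma V^-:=-\kappa(V^+,V^-)^{-1}V^+$ on
tails, and by zero on all other cells. Forman's {\em combinatorial flow} is the
chain map
\begin{equation}
\label{eq:flow}
  \Phi:=\id+\partial\Gamma+\Gamma\partial.
\end{equation}
It is filtered, because~$\partial$ is filtered and~$\Gamma$ is graded. The
image of~$\Gamma$ is the span~$C^+$ of the heads, and its kernel is spanned by
the heads and the critical cells. In particular $\Gamma^2=0$, which gives
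$\Gamma\Phi=\Gamma+\Gamma\partial\Gamma=\Phi\Gamma$.

\begin{prop}
\label{prop:flow}
Let $m:=\card\cV$ and $\Phi^\infty:=\Phi^m$.
\begin{itemize}
\item[(i)] We have $\Phi C^+\subset C^+$ and
$\Phi^\infty\Gamma=\Gamma\Phi^\infty=0$.
\item[(ii)] We have $\Phi^{m+1}=\Phi^m$, so~$\Phi^\infty$ is a projection onto
$\Fix\Phi$. Moreover, $\Phi^\infty=\id+\partial K+K\partial$ for a filtered
map~$K$ of degree~$+1$.
\item[(iii)] The chains $\bar x=\Phi^\infty x$ for $x\in\cC$ form a basis of
$\Fix\Phi$, and every $c\in\Fix\Phi$ satisfies
$c=\sum_{x\in\cC}\langle c,x\rangle\bar x$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For a head $y=V^+$ we have $\Phi y=y+\sum_z\kappa(y,z)\Gamma z$. The term
with $z=V^-$ equals~$-y$. Every other nonzero term is a multiple of the head of
a vector $[z]<V$. So~$\Phi$ sends each head to a combination of heads of
strictly lower vectors, and therefore $\Phi^mC^+=0$. This means
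$\Phi^m\Gamma=0$, and~$\Gamma$ commutes with~$\Phi$.

(ii) Since~$\Phi$ commutes with~$\partial$, multiplying~\eqref{eq:flow}
by~$\Phi^j$ gives
\[
  \Phi^{j+1}-\Phi^j=\partial(\Phi^j\Gamma)+(\Phi^j\Gamma)\partial.
\]
For $j=m$ the right-hand side is zero by~(i). Summing over $0\le j<m$ proves
the second claim, with $K:=\sum_{j<m}\Phi^j\Gamma$.

(iii) For $x\in\cC$ we have $\Phi x=x+\Gamma\partial x\in x+C^+$, hence
$\bar x\in x+C^+$ by~(i). So the chains~$\bar x$ are linearly independent. If
$c\in\Fix\Phi$, then $\Gamma c=\Gamma\Phi^\infty c=0$, and thus
$c-\sum_{x\in\cC}\langle c,x\rangle x\in C^+$. Applying~$\Phi^\infty$, which
fixes~$c$ and annihilates~$C^+$, yields the formula.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts~(i) and~(iii) are Propositions~\ref{prop:morse} and~\ref{prop:unique}.
In view of Proposition~\ref{prop:flow}, it remains to show that the subcomplex
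$\Fix\Phi=\bigoplus_{x\in\cC}R\bar x$ is a Conley complex. Let
$\psi_0:\Fix\Phi\to C(X)$ be the inclusion, and let $\phi_0:C(X)\to\Fix\Phi$ be
given by~$\Phi^\infty$. Both are chain maps. They are filtered,
because~$\Phi^\infty$ is filtered and
\[
  \psi_0\bar x=\Phi^\infty x,\qquad
  \phi_0z=\sum_{x\in\cC}\langle\Phi^\infty z,x\rangle\,\bar x .
\]
Hence the boundary operator $\partial_{|\Fix\Phi}=\phi_0\partial\psi_0$ is
filtered. Its diagonal blocks vanish, since each~$R\bar x$ lies in a single
degree. Finally, $\phi_0\psi_0=\id$ and
$\psi_0\phi_0=\id+\partial K+K\partial$, which is~\eqref{eq:homotopies} with
$T=0$ and $S=K$.

By~(iii) the connection matrix is unique, and the transfer morphism from any
Conley complex to $\Fix\Phi$ is the asserted graded similarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The maps $\Gamma\psi$ and $\phi\Gamma$ are filtered of degree~$+1$, and~$D_x$
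lies in degree~$\dim x$. If $\Gamma\psi\neq0$, there are $x\in\cC$ and a
cell~$z$ with $[z]\le x$ and $\dim z=\dim x+1$. If $\phi\Gamma\neq0$, there are
$x\in\cC$ and a cell~$z$ with $x\le[z]$ and $\dim z=\dim x-1$. Both cases
contradict Lemma~\ref{lem:height}, because $|h([z])-\dim z|\le\frac12$.
Therefore
\[
  \Phi\psi=\psi+\partial\Gamma\psi+\Gamma\psi d=\psi,\qquad
  \phi\Phi=\phi+d\phi\Gamma+\phi\Gamma\partial=\phi.
\]
So the transfer morphisms between~$D$ and $\Fix\Phi$ are~$\psi$ itself and the
restriction of~$\phi$. They are graded and mutually inverse by
Proposition~\ref{prop:unique}. This gives $\psi(D_x)=R\bar x$ and
$\psi\phi=\psi\phi\Phi^\infty=\Phi^\infty$.
\end{proof}

The companion result of~\cite[Section~8.3]{MW} on connecting orbits is now
immediate. If the connection matrix has a nonzero entry in row~$x$ and
column~$y$, then $x<y$, because it is filtered with zero diagonal. By the
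definition of the order, a path leads from~$y$ to~$x$.

\end{document}
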